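\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TrD}{\operatorname{Tr}_{\cD}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ee}{\varepsilon}

\title{Spectra of block matrices with correlated entries:\\ the optimal counting error}
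\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limiting spectrum of a Gaussian block matrix is described by a quadratic matrix equation. This paper determines by how many eigenvalues that equation can be wrong at finite size, when the entries are correlated and the mean is arbitrary. Suppose that the covariance lies within a factor $K$ of one whose covariance mapping takes values in a matrix algebra $\cB$. Then the equation gives the expected number of eigenvalues below any level with an error of at most $CK\dim\cB$, where $C$ is an absolute constant. This order is optimal in $K$ and $\dim\cB$ jointly. No flatness, stability or decay of correlations is assumed. In particular, for every selfadjoint complex Gaussian matrix the error is at most a constant times the condition number of its covariance. For matrices with independent circular $N\times N$ blocks, the mean eigenvalue distribution is within $C/N$ of the prediction in Kolmogorov distance, uniformly in the number of blocks and in their variances.
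\end{abstract}

\section{Introduction}
In a MIMO system with intersymbol interference, the same tap matrices $A_1,\dots,A_L$ act on each symbol of a frame. The channel matrix is therefore a block matrix with repeated blocks,
\begin{equation}\label{eq:channel}
H=\begin{bmatrix}
A_1&\cdots&A_L& & \\
 &\ddots& &\ddots& \\
 & &A_1&\cdots&A_L
\end{bmatrix},
\end{equation}
and the capacity depends on the eigenvalues of $HH^*$. Rashidi Far, Oraby, Bryc and Speicher \cite{ROBS}, building on Shlyakhtenko \cite{Shl}, showed that the limiting spectrum of such a Gaussian block matrix is obtained from the equation $z\cG=I+\eta(\cG)\cG$, where $\eta$ records the covariances between the blocks. In their theorem the number of blocks is fixed, the block size tends to infinity, and each block has centered independent entries.

An actual channel has finitely many antennas, these are correlated, and there may be a line of sight. The quadratic equation can still be written down for such a matrix, and we ask how accurately it counts the eigenvalues. We show that the error in the expected count is bounded independently of the size of the matrix, of its mean, and of the point in the spectrum. We also find the exact order of the worst error in terms of the block structure and the strength of the correlations.

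Haagerup and Thorbj{\o}rnsen \cite{HT} proved that, for blocks of size $N$, the mean Cauchy transform at a fixed nonreal point has error $O(N^{-2})$. Bandeira, Boedihardjo and van Handel \cite{BBvH} gave resolvent bounds for general Gaussian matrices. These estimates deteriorate near the real axis. For the mean distribution function of a block matrix, Banna and Mai \cite{BM} obtained a small negative power of $N$ under a semi-flatness assumption. The rate $1/N$, which means a bounded number of eigenvalues, was proved by G\"otze and Tikhomirov for the Gaussian and Laguerre unitary ensembles \cite{GT1} and for Wigner matrices \cite{GT2}.

The closest results for correlated entries are the local laws of Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK} and of Erd\H{o}s, Henheik and Riabov \cite{EHR}; for block matrices and linearized polynomials see \cite{KN,GHW}. Local laws apply to single realizations and to non-Gaussian entries, which we do not treat. On the other hand, their accuracy corresponds to $N^\ee$ eigenvalues, and they need a bounded solution together with flatness or stability of the equation. Our bound has no such loss and no such hypothesis. It holds at edges, cusps and atoms, and at points where the density is unbounded.

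Section~\ref{sec:pre} collects notation and standard facts. Section~\ref{sec:statements} contains the theorems and an outline of the method, and Section~\ref{sec:proof} the proofs. In Section~\ref{sec:results} we specialize to the matrices of \cite{ROBS}, to matrices with general correlations and to band matrices, and we say what is left open. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
\begin{tabbing}
xxxxxxxxxxxx\=\kill
$M_n$\>complex $n\times n$ matrices\\
$\Tr$\>unnormalized trace\\
$\|Z\|,\ \|Z\|_2$\>operator norm, and $(\Tr Z^*Z)^{1/2}$\\
$\Re Z,\ \Im Z$\>$(Z+Z^*)/2$ and $(Z-Z^*)/2i$\\
$\nu(Z)$\>$\Tr 1_{(-\infty,0)}(Z)$, for selfadjoint $Z$
\end{tabbing}
Our GUE matrices have entries of variance one.

\subsection{Gaussian matrices and covariance mappings}
A selfadjoint random matrix with jointly Gaussian entries can be written as
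$$X=A+W,\qquad W=\sum_\alpha g_\alpha A_\alpha,$$
with selfadjoint $A,A_\alpha\in M_n$ and independent standard real Gaussians $g_\alpha$. Its \emph{covariance mapping} is
$$\eta(Z)=\Ex[WZW]=\sum_\alpha A_\alpha ZA_\alpha .$$
This mapping and the covariances of the entries determine each other linearly. We write $\eta\preceq\eta'$ if $\eta'-\eta$ is again a covariance mapping. For the corresponding matrices this means that $\operatorname{Var}\Tr(ZW)\le\operatorname{Var}\Tr(ZW')$ for all selfadjoint $Z$.

\subsection{Cauchy transform and the free model}
For $\Im z>0$ the equation
\begin{equation}\label{eq:dyson}
(z-A)\,\cG(z)=I_n+\eta(\cG(z))\,\cG(z)
\end{equation}
has exactly one solution with $\Im\cG(z)<0$ \cite{HRS}. The function $\frac1n\Tr\cG(z)$ is the Cauchy transform $\int(z-t)^{-1}d\mu(t)$ of a probability measure $\mu$.

Let $\xi_\alpha$ be free standard semicircular elements in a tracial $W^*$-probability space $(\cA,\varphi)$. The \emph{free model} of $X$ is $\bX=A+\sum_\alpha A_\alpha\otimes\xi_\alpha\in M_n\otimes\cA$. We write $\Tr$ also for $\Tr\otimes\varphi$, put $E_0=\mathrm{id}\otimes\varphi$, and use three standard facts.

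(F1) $\|\sum_\alpha A_\alpha\otimes\xi_\alpha\|\le2\|\sum_\alpha A_\alpha^2\|^{1/2}$; see for example \cite{BBvH}.

(F2) Let $\cA_1\subset\cA$ be a von Neumann subalgebra that is free from the $\xi_\alpha$, and let $E_1$ be the trace preserving conditional expectation onto $M_n\otimes\cA_1$. If $b\in M_n\otimes\cA_1$ satisfies $\Im b\le-c<0$ and $R=(b+\sum_\alpha A_\alpha\otimes\xi_\alpha)^{-1}$, then
$$E_1(\xi_\alpha R)=-E_0(R)A_\alpha E_1(R),\qquad E_1(R)^{-1}=b-\eta(E_0R).$$
The first identity is the conjugate relation $\varphi(\xi_\alpha p)=(\varphi\otimes\varphi)(\partial_\alpha p)$ of \cite{Voi}, for polynomials $p$ with coefficients in $\cA_1$, applied to a Neumann series and continued analytically. The second follows from the first. With $\cA_1=\CC$ it shows that $\mu$ is the spectral distribution of $\bX$ for the trace $\frac1n\Tr$.

(F3) Sylvester's law of inertia holds in $M_n\otimes\cA$. If $T$ is invertible, then the negative, zero and positive spectral projections of $T^*\bX T$ have the same traces as those of $\bX$.

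\section{Statement of the Theorems}\label{sec:statements}
\subsection{Selfadjoint block matrices with correlated entries}
The block structure of a Gaussian matrix can be read off from the range of its covariance mapping. For the $d\times d$ block matrices of \cite{ROBS}, this range lies in the algebra $M_d\otimes I_N$, whose dimension does not grow with $N$. For correlated entries the range may be all of $M_n$. We ask only that the covariance be comparable to one of block type.

\begin{notation}
For a selfadjoint Gaussian $n\times n$ matrix $X$ with eigenvalues $\lambda_k$, and with $\mu$ given by \eqref{eq:dyson}, the \emph{counting error} is
$$\err(X):=\sup_{x\in\RR}\Bigl|\,\Ex\,\#\{k:\lambda_k\le x\}-n\,\mu((-\infty,x])\Bigr|.$$
Thus $\err(X)/n$ is the Kolmogorov distance between the mean eigenvalue distribution and $\mu$.
\end{notation}

\begin{theorem}\label{thm:main}
Let $X$ be a selfadjoint Gaussian $n\times n$ matrix with arbitrary mean and with covariance mapping $\eta$. Suppose that
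\begin{equation}\label{eq:compare}
\eta_0\preceq\eta\preceq K\eta_0
\end{equation}
for some $K\ge1$ and some covariance mapping $\eta_0$ with values in a unital $*$-subalgebra $\cB\subset M_n$. Then
$$\err(X)\le4000\,K\dim\cB .$$
\end{theorem}

We have not optimized the constant. The order of the bound cannot be improved.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c>0$ with the following property. For every $K\ge1$ and all positive integers $m_1,\dots,m_r$ there is a matrix $X$ as in Theorem~\ref{thm:main}, with $\cB\cong M_{m_1}\oplus\dots\oplus M_{m_r}$, such that $\err(X)\ge c\,K\dim\cB$.
\end{theorem}

\subsection{Selfadjoint matrices with repeated blocks}
We deduce Theorem~\ref{thm:main} from a statement in which the blocks may be multiplied by deterministic matrices. Here only the number of times that each block is used matters.

\begin{theorem}\label{thm:repeat}
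Let $G_1,\dots,G_r$ be independent $N\times N$ GUE matrices, let $T_{jk}$ be deterministic $N\times n$ matrices, and let $\eta_0$ be the covariance mapping of
\begin{equation}\label{eq:repeat}
\sum_{j=1}^r\sum_{k=1}^{m_j}\pm\,T_{jk}^*G_jT_{jk},
\end{equation}
with any choice of signs. Then every selfadjoint Gaussian matrix $X$ whose covariance mapping satisfies \eqref{eq:compare} has
$$\err(X)\le500\,K\sum_{j=1}^rm_j^2 .$$
\end{theorem}

Let us outline the proof. As a function of the mean and the variance, the expected number of negative eigenvalues solves a heat equation. We build a supersolution from a smoothed count for the free model. Since the count is invariant under $X\mapsto y^{-1/2}Xy^{-1/2}$, the smoothing scale $y$ may be a matrix, and we minimize over it. A penalty forces the minimizer to keep enough spectral mass in every direction of every block. At such a point the free count solves the heat equation up to a controlled error, and the maximum principle applies.

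Following the logarithmic potential along a Gaussian flow is a familiar method; see \cite{vSW}, and \cite{GR} for the use of a smoothed phase in place of the count of a deformed GUE block. The choice of $y$ is in the spirit of operator scaling \cite{Gur}, and testing an infimum at its minimizer is the usual device for viscosity solutions \cite{CIL}. The symmetrization in Lemma~\ref{lem:trace}(b) is taken from \cite{AEK}.

\subsection{Wishart type block matrices}
For a rectangular Gaussian matrix $H$ we pass, as in \cite{ROBS}, to
$$X=\begin{bmatrix}0&H\\H^*&0\end{bmatrix}.$$
For $x\ge0$, the eigenvalues of $HH^*$ above $x$ correspond to those of $X$ above $\sqrt x$. Their expected number therefore differs from $n\mu((\sqrt x,\infty))$ by at most $\err(X)$.

Consider \eqref{eq:channel} with $F$ block rows. For independent taps with i.i.d.\ circular entries, the covariance mapping of $X$ takes values in a copy of $M_F\oplus M_{F+L-1}$. Now let the taps have any mean, and let the real and imaginary parts of all their entries have a joint covariance matrix of condition number $K$. Theorem~\ref{thm:main} gives
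$$\err(X)\le4000\,K\bigl(F^2+(F+L-1)^2\bigr)$$
for all numbers of antennas.

\section{Proof of the Main Theorems}\label{sec:proof}
\subsection{Proof of Theorem \ref{thm:main} from Theorem \ref{thm:repeat}}
In a suitable basis $\cB=\bigoplus_jM_{m_j}\otimes I_{N_j}$. Then $\frac12\eta_0(Z)=\bigoplus_j\theta_j(Z)\otimes I_{N_j}$ with completely positive maps $\theta_j:M_n\to M_{m_j}$. Choose Kraus representations $\theta_j(Z)=\sum_lL_{jl}ZL_{jl}^*$, and let $C_{jk}$ be the matrix whose $l$-th row is the $k$-th row of $L_{jl}$. Then $\theta_j(Z)_{kk'}=\Tr(C_{jk}ZC_{jk'}^*)$. Let $B_{jk}:\CC^{N_j}\to\CC^n$ send $v$ to $e_k\otimes v$ in the $j$-th summand, and put
$$V=\sum_j\sum_{k=1}^{m_j}B_{jk}Z_jC_{jk},$$
where the $Z_j$ are independent matrices with i.i.d.\ standard complex Gaussian entries.

We have $\Ex[VZV^*]=\frac12\eta_0(Z)$, and this mapping determines the law of a circularly symmetric Gaussian matrix. Write $\eta_0(Z)=\sum A_\alpha ZA_\alpha$ with selfadjoint $A_\alpha$. Then $V$ has the law of $2^{-1/2}\sum\zeta_\alpha A_\alpha$ with independent standard complex Gaussians $\zeta_\alpha$. Hence $V+V^*$ has covariance mapping $\eta_0$.

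After padding $B_{jk}$ and $C_{jk}$ with zeros, all $Z_j$ are square of the same size, and $Z_j=(G_j+iG_j')/\sqrt2$ with independent GUE matrices. The identity
$$BGC+C^*GB^*=\tfrac12(B+C^*)G(B+C^*)^*-\tfrac12(B-C^*)G(B-C^*)^*$$
puts $V+V^*$ in the form \eqref{eq:repeat}, with each of $G_j$ and $G_j'$ used $2m_j$ times. Since $\sum_j2(2m_j)^2=8\dim\cB$, Theorem~\ref{thm:main} follows. \qed

\subsection{A normal form for Theorem \ref{thm:repeat}}
Padding the $T_{jk}$ with zero rows, we may assume that $N\ge n$ and $N\ge2K\max_jm_j$. We work on the space $\bigoplus_j\CC^{m_j}\otimes\CC^N$.

\begin{notation}
1) Put $\cD=\bigoplus_jM_{m_j}$, $D=\dim\cD=\sum_jm_j^2$ and $\kappa_j=Km_j$. An element $b=(b_j)\in\cD$ acts as $\bigoplus_jb_j\otimes I_N$. We write $\TrD$ for the ordinary trace of $\cD$, so that $\Tr b=N\TrD b$, and $|b|_2^2=\TrD(b^*b)$.

2) The partial trace $\cE$, with values in $\cD$, is defined by $\TrD(b\,\cE(Z))=\Tr(bZ)$ for all $b\in\cD$. Here $Z$ may also have entries in $\cA$.

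3) The matrices $F_\alpha$ are the $I_{m_j}\otimes f$, placed in the $j$-th summand, where $f$ runs through an orthonormal basis of the selfadjoint $N\times N$ matrices. We write $\alpha\in j$ for the indices of the $j$-th summand. The $F_\alpha$ commute with $\cD$, and $\sum_\alpha F_\alpha ZF_\alpha=\cE(Z)$.

4) $J\in\cD$ is the diagonal matrix of the signs in \eqref{eq:repeat}.
\end{notation}

Stack the $T_{jk}$ into one matrix $T$. Then \eqref{eq:repeat} is $T^*(\sum_\alpha g_\alpha JF_\alpha)T$. By \eqref{eq:compare}, the variance form of $\eta-\eta_0$ is nonnegative and at most $(K-1)\sum_\alpha(\Tr ZT^*JF_\alpha T)^2$. So there is a real contraction $\Gamma$ such that, with $F'_\beta=\sum_\alpha\Gamma_{\alpha\beta}F_\alpha$, the matrix $X$ has the law of $A+T^*WT$, where
\begin{equation}\label{eq:W}
W=\sum_\alpha g_\alpha JF_\alpha+\sqrt{K-1}\sum_\beta g'_\beta JF'_\beta .
\end{equation}

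\begin{proposition}\label{prop:normal}
Let $\bW$ be the free model of \eqref{eq:W}, and let $A$ be a selfadjoint matrix of the same size. If $A+\bW$ has trivial kernel, then
$$\Ex\,\nu(A+W)\le\nu(A+\bW)+500KD.$$
\end{proposition}

This implies Theorem~\ref{thm:repeat}. Append zero columns to $T$, and zero rows and columns to $A$, until $T$ is square. This adds the same mass at zero to both counts. If $T$ is invertible, then $X-x$ is congruent to $(T^*)^{-1}(A-x)T^{-1}+W$, and likewise for the free models. Apply the proposition to this matrix and to its negative. By (F3) we obtain the required bound at every $x$ that is an atom of neither distribution, and by right continuity at all $x$. If $T$ is singular, replace it by $T+\ee I$ and let $\ee\to0$. Both distributions converge weakly, so the bound persists.

For the proof of the proposition we put $n=N\sum_jm_j$.

\subsection{Derivatives of the free model}
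Fix selfadjoint $B\in M_n$ and $a\in\cD$, and a number $s_0\in[0,K-1]$. Consider
\begin{equation}\label{eq:free}
\bX=B+\sum_\alpha aF_\alpha\otimes\xi_\alpha+\sqrt{s_0}\sum_\beta aF'_\beta\otimes\xi'_\beta ,
\end{equation}
where all the semicircular elements are free. Let $\cA_1$ be generated by the $\xi'_\beta$. For $z\in\cD$ with $\Im z>0$ put
\begin{gather*}
R=(\bX-z)^{-1},\qquad M=E_0R,\qquad\bM=E_1R,\qquad\Delta_H=E_0(RHR),\\
\rho=\cE(\Im M),\qquad Y=\Im z+a\rho a,\qquad\|H\|_Y=\|Y^{-1/2}HY^{-1/2}\|_2 .
\end{gather*}
Both $\rho$ and $Y$ are positive definite elements of $\cD$, and $\bM=M$ if $s_0=0$. The derivative of $M$ with respect to $B$ in the direction $H$ is $-\Delta_H$.

Let $\cH$ be the complex span of the $aF_\alpha$. The quadratic equation may be arbitrarily unstable, but the next lemma shows that this does no harm in the directions of $\cH$.

\begin{lemma}\label{lem:stab}
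For $H,H'\in\cH$ we have
\begin{align}
|\Tr(H'\Delta_H)-\Tr(H'\bM H\bM)|&\le\tfrac12\|H\|_Y\|H'\|_Y,\label{eq:s1}\\
|\Tr(H'\Delta_H)|&\le\tfrac32\|H\|_Y\|H'\|_Y.\label{eq:s2}
\end{align}
If $z=i$, then also
\begin{equation}\label{eq:s3}
|\rho^{-1/2}\cE(\Delta_H)|_2\le\tfrac52\|H\|_Y .
\end{equation}
\end{lemma}

\begin{proof}
By (F2), $\bM^{-1}=\bX_1-z-a\cE(\bM)a$, where $\bX_1$ is \eqref{eq:free} without the sum over $\alpha$. Taking imaginary parts gives
\begin{equation}\label{eq:ward}
\Im\bM=\bM Y\bM^*=\bM^*Y\bM .
\end{equation}
Therefore $U=1+2iY^{1/2}\bM Y^{1/2}$ is unitary, and $\|Y^{1/2}\bM Y^{1/2}\|\le1$. In particular \eqref{eq:s2} follows from \eqref{eq:s1}. Differentiating the equation for $\bM$, we find that $\bD=E_1(RHR)$ satisfies
\begin{equation}\label{eq:lin}
\bD=\bM\bigl(H+a\cE(\bD)a\bigr)\bM .
\end{equation}
Note that $\cE(\bD)=\cE(\Delta_H)$ and $\Tr(H'\bD)=\Tr(H'\Delta_H)$.

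For $g\in\cD$ put $V(g)=Y^{1/2}(ga\bM-\bM^*ag)Y^{1/2}$, so that $V(g^*)=-V(g)^*$. By \eqref{eq:ward} we have $(1+2i\bM Y)\bM^*=\bM$, and hence
$$UV(g)=Y^{1/2}\bigl(2i\,\bM Yga\bM+ga\bM-\bM ag\bigr)Y^{1/2}.$$
Every $H'\in\cH$ satisfies $H'ga=agH'$, because the $F_\alpha$ commute with $\cD$. So the last two terms in the bracket cancel when traced against $H'$, and
\begin{equation}\label{eq:cancel}
|\Tr(H'\bM Yga\bM)|\le\tfrac12\|H'\|_Y\|V(g)\|_2\qquad(g\in\cD,\ H'\in\cH).
\end{equation}

Now take $g=Y^{-1}a\cE(\bD)$. Then \eqref{eq:lin} reads $\bM Yga\bM=\bD-\bM H\bM$, and $\Tr(Yg^*a\bD)=\TrD(Yg^*Yg)$. Expanding the square with the help of \eqref{eq:ward},
$$\|V(g)\|_2^2=\TrD(a\rho a\,g^*Yg)+\TrD(Yg^*a\rho a\,g)-2\Re\Tr(Yg^*a\,\bM Yga\bM).$$
Insert the two preceding identities and $a\rho a=Y-\Im z$. The result is
$$\|V(g)\|_2^2+\TrD\bigl((\Im z)g^*Yg\bigr)+\TrD\bigl(Yg^*(\Im z)g\bigr)=2\Re\Tr(H\bM Yg^*a\bM).$$
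By \eqref{eq:cancel} for $g^*$, the right side is at most $\|H\|_Y\|V(g)\|_2$. All three terms on the left are nonnegative, so
\begin{equation}\label{eq:energy}
\|V(g)\|_2\le\|H\|_Y,\qquad\TrD\bigl((\Im z)g^*Yg\bigr)\le\tfrac14\|H\|_Y^2 .
\end{equation}
The first bound and \eqref{eq:cancel} give \eqref{eq:s1}.

Let $z=i$, so that $Y\ge1$. From the definition of $V(g)$ and \eqref{eq:ward},
$$\bD=\bM Y^{1/2}Z+(\Im\bM)\,ag,\qquad Z=Y^{-1/2}H\bM+V(g)Y^{-1/2},$$
and $\|Z\|_2\le2\|H\|_Y$. For $b\in\cD$, \eqref{eq:ward} gives $\|b\rho^{-1/2}\bM Y^{1/2}\|_2=|b|_2$. By duality, $|\rho^{-1/2}\cE(\bM Y^{1/2}Z)|_2\le\|Z\|_2$. The other term contributes $|\rho^{1/2}ag|_2\le(\TrD g^*Yg)^{1/2}\le\frac12\|H\|_Y$, by \eqref{eq:energy}. This proves \eqref{eq:s3}.
\end{proof}

For a finite family of selfadjoint $H_\beta\in\cH$, define
$$\omega(z)=\sup_{\sum|h_\beta|^2\le1}\Bigl\|\sum_\beta h_\beta H_\beta\Bigr\|_Y,\qquad
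I(z)=\frac12\sum_\beta\Tr\bigl(H_\beta\Delta_{H_\beta}-H_\beta MH_\beta M\bigr).$$
We will see that $I(z)$ is the error in the heat equation for the free model.

\begin{lemma}\label{lem:trace}
{\rm(a)} If $s_0=0$, then $|I(z)|\le\frac14D\,\omega(z)^2$.

{\rm(b)} If $H_\beta=aF'_\beta$, then $|I(z)|\le D+7KD\,\omega(z)^2$.
\end{lemma}

\begin{proof}
(a) The matrix with entries $\Tr(H_\beta\Delta_{H_{\beta'}}-H_\beta MH_{\beta'}M)$ has norm at most $\omega^2/2$ by \eqref{eq:s1}. By \eqref{eq:lin} it factors through $\cD$, so its rank is at most $D$. Its trace is $2I(z)$.

(b) In this proof let $\eta_0(Z)=a\cE(Z)a$, $\eta_1(Z)=\sum_\beta H_\beta ZH_\beta$ and $\eta=\eta_0+s_0\eta_1$. Since $\Gamma$ is a contraction, $\eta_1\preceq\eta_0$, and so
\begin{equation}\label{eq:sandwich}
(1+s_0)\eta_1\preceq\eta\preceq(1+s_0)\eta_0 .
\end{equation}
The mapping $\eta$ may have full rank. We show that, after a symmetrization, it has few large eigenvalues.

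By (F2), $M^{-1}=B-z-\eta(M)$. Put $Y_1=\Im z+\eta(\Im M)\ge Y$. As in \eqref{eq:ward}, $\hat M=Y_1^{1/2}MY_1^{1/2}$ is an invertible normal contraction with $\Im\hat M=|\hat M|^2$. Let $P=|\hat M|$ and $S=Y_1^{-1/2}P^{1/2}$, and let $O$ be the unitary $\hat MP^{-1}$. Then
$$M=SOS^*,\qquad\Im M=SPS^*,\qquad S^*Y_1S=P .$$
For a covariance mapping $\theta$ write $\tilde\theta(Z)=S^*\theta(SZS^*)S$. This is again a covariance mapping, hence a selfadjoint operator on $(M_n,\|\cdot\|_2)$. We have $\tilde\eta_0(P)\le\tilde\eta(P)<P$. A positivity preserving map with this property has spectral radius below one. Thus $\tilde\eta$ and $\tilde\eta_0$ have operator norm below one.

The Hilbert--Schmidt inner product of two covariance mappings with coefficients $A_\alpha$ and $A'_\beta$ is $\sum_{\alpha,\beta}(\Tr A_\alpha A'_\beta)^2$, which is nonnegative. As $\tilde\eta_0$ has rank at most $D$, \eqref{eq:sandwich} therefore gives
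\begin{equation}\label{eq:HS}
\|\tilde\eta\|_2^2\le(1+s_0)\langle\tilde\eta,\tilde\eta_0\rangle\le(1+s_0)D\le KD,\qquad
\|\tilde\eta_1\|_2\le\frac{\|\tilde\eta\|_2}{1+s_0}.
\end{equation}

Put $\cU(Z)=OZO$, a unitary operator on $(M_n,\|\cdot\|_2)$, and $\Lambda h=\sum_\beta h_\beta S^*H_\beta S$. Since $P\le1$ and $Y_1\ge Y$, we have $\|\Lambda\|\le\omega$. Also $\|\Lambda\Lambda^*\|_2=\|\tilde\eta_1\|_2$. The equation $\Delta_H=M(H+\eta(\Delta_H))M$ shows that
$$Q:=\bigl(\Tr H_\beta\Delta_{H_{\beta'}}\bigr)_{\beta,\beta'}=\Lambda^*(\cU^{-1}-\tilde\eta)^{-1}\Lambda,\qquad
2I(z)=\Tr(Q-\Lambda^*\cU\Lambda).$$
Let $\cT$ be the part of $\tilde\eta$ with eigenvalues in $[-\frac12,\frac12]$, and put $Q'=\Lambda^*(\cU^{-1}-\cT)^{-1}\Lambda$. By \eqref{eq:HS}, $\tilde\eta-\cT$ has rank at most $4KD$, and so has $Q-Q'$. Moreover $\|Q\|\le\frac32\omega^2$ by \eqref{eq:s2}, and $\|Q'\|\le2\omega^2$. Hence $|\Tr(Q-Q')|\le14KD\omega^2$. Finally, by \eqref{eq:HS},
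$$|\Tr(Q'-\Lambda^*\cU\Lambda)|=\bigl|\Tr\bigl(\Lambda\Lambda^*(\cU^{-1}-\cT)^{-1}\cT\cU\bigr)\bigr|\le2\|\tilde\eta_1\|_2\|\tilde\eta\|_2\le2D.$$
Adding the two bounds proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{prop:normal}}
\paragraph{The comparison function.}
We smooth the step function by
$$\phi(x)=\frac12-\frac{\arctan x}\pi-\frac{x(x^2-1)}{\pi(1+x^2)^2},\qquad\phi'(x)=-\frac8\pi\,\frac{x^2}{(1+x^2)^3}.$$
This function decreases from $1$ to $0$. With $\psi(x)=(1+x^2)^{-1}$ we have $|\phi'|\le|\psi'|$, so
\begin{equation}\label{eq:major}
\phi+\psi\ge1_{(-\infty,0]} .
\end{equation}
Fix a smooth convex function $\chi$ with $\chi'=-3$ on $(-\infty,1]$, $\chi(v)=v$ for $v\ge2$, and $\chi''\le5$. Then $\chi(v)\ge v$, $\chi(0)\le8$, and
\begin{equation}\label{eq:divided}
0\le\frac{\chi'(v)-\chi'(w)}{v-w}\le\frac{15}{v}\qquad(v>w\ge0).
\end{equation}
For $v\le3$ this follows from $\chi''\le5$. For $v>3$ the quotient is at most $4/(v-2)$.

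Let $s=(s_0,s_1,\dots,s_r)$ range over the compact set
$$\bigl(\{0\}\times[0,1]^r\bigr)\cup\bigl([0,K-1]\times\{(1,\dots,1)\}\bigr),$$
and put
$$W_s=\sum_{j=1}^r\sqrt{s_j}\sum_{\alpha\in j}g_\alpha JF_\alpha+\sqrt{s_0}\sum_\beta g'_\beta JF'_\beta .$$
Let $\bW_s$ be its free model. At $s^*=(K-1,1,\dots,1)$ we recover \eqref{eq:W}. For selfadjoint $B\in M_n$ and positive definite $y\in\cD$, the operator
$$\bX=y^{-1/2}(B+\bW_s)y^{-1/2}$$
has the form \eqref{eq:free}, with $a_j=\sqrt{s_j}\,y_j^{-1/2}J_jy_j^{-1/2}$. From now on $\rho$ is taken at $z=i$, so $\rho=\cE(\psi(\bX))$. Define
\begin{gather*}
\Pi(\rho)=\sum_j\kappa_j\TrD\chi(\rho_j/\kappa_j),\qquad\Theta_j=\TrD\frac{a_j^2}{1+\kappa_ja_j^2}\in[0,1/K],\\
\Psi(s,B,y)=\Tr\phi(\bX)+\Pi(\rho)+430D\bigl(s_0+\max_j\Theta_j\bigr),
\end{gather*}
where functions of $\rho_j$ and $a_j$ are evaluated in $M_{m_j}$. Since $\Pi(\rho)\ge\TrD\rho=\Tr\psi(\bX)$, \eqref{eq:major} and (F3) give
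\begin{equation}\label{eq:lower}
\Psi(s,B,y)\ge\nu(B+\bW_s)\ge0 .
\end{equation}

Let $f$ be smooth, with values in $[0,1]$ and compact support in $(-\infty,0)$, and put $u(s,B)=\Ex\Tr f(B+W_s)$. We claim that
\begin{equation}\label{eq:claim}
u(s^*,A)\le\Psi(s^*,A,\delta I)\qquad\text{for all }\delta>0 .
\end{equation}
The proposition follows from this. Indeed, $A+\bW$ has trivial kernel, so as $\delta\to0$ we have $\Tr\phi(\bX)\to\nu(A+\bW)$ and $\rho\to0$. Hence $u(s^*,A)\le\nu(A+\bW)+8KD+430KD$, and we let $f$ increase to $1_{(-\infty,0)}$.

To prove \eqref{eq:claim}, fix $\delta,\ee>0$. Choose $L\ge1$ such that $\|B+\bW_s\|^2\le\delta L$ for all $s$ and all $B$ with $\ee\|B\|_2^2\le n$. Put
$$\ell(y)=\TrD\bigl(2\log(y+L)-\log y\bigr).$$
This function is positive and tends to infinity with $\|y\|$. For $\ee'>0$ and $y\ge\delta I$ consider
$$\Omega(s,B,y)=u(s,B)-\ee\,\Ex\|B+W_s\|_2^2-\Psi(s,B,y)-\ee'\ell(y).$$
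It suffices to show that $\Omega\le0$, since we may then let $\ee'\to0$ and afterwards $\ee\to0$.

Suppose that $\Omega$ is positive somewhere. It is continuous and at most $n-\ee\|B\|_2^2-\ee'\ell(y)$. So it attains a positive maximum at a point $(s,B,y)$ with $\ee\|B\|_2^2\le n$. By \eqref{eq:lower} we have $s\ne0$. We derive a contradiction at this point.

\paragraph{Variation of the scale.}
We first show that
\begin{equation}\label{eq:mass}
\rho_j\ge\kappa_j\qquad\text{for all }j .
\end{equation}
If not, let $p\in M_{m_j}\subset\cD$ be the rank one projection onto an eigenvector of $\rho_j$ with eigenvalue less than $\kappa_j$. For $t\ge0$ put $y(t)=y^{1/2}e^{tp}y^{1/2}\ge y$. Up to conjugation by a unitary in $\cD$, which does not affect $\Psi$, this replaces $\bX$ by $e^{-tp/2}\bX e^{-tp/2}$ and $a$ by $e^{-tp/2}ae^{-tp/2}$. The singular values of the components of $a$ do not increase, so no $\Theta_k$ increases.

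We differentiate the other terms at $t=0$. Write $(\bX-i)^{-1}=R_1+iR_2$, with $R_1=\bX\psi(\bX)$ and $R_2=\psi(\bX)=R_1^2+R_2^2$. Since $|x\phi'(x)|\le\frac4\pi x^2\psi(x)^2$,
$$\frac d{dt}\Tr\phi(\bX)=-\Tr\bigl(p\,\bX\phi'(\bX)\bigr)\le\frac4\pi\Tr(pR_1^2).$$
The resolvent at time $t$ is $e^{tp/2}(\bX-ie^{tp})^{-1}e^{tp/2}$, so
$$\dot\rho=\tfrac12(p\rho+\rho p)+\cE(R_1pR_1-R_2pR_2).$$
Let $c\in\cD$ have components $c_k=\chi'(\rho_k/\kappa_k)$. Then $-3\le c\le1$ and $cp=pc=-3p$. Hence
$$\frac d{dt}\Pi(\rho)=\TrD(c\dot\rho)\le-3\Tr(pR_2)+\Tr(pR_1^2)+3\Tr(pR_2^2)=-2\Tr(pR_1^2).$$
The sum of the two derivatives is at most zero.

By the choice of $L$ we have $\bX^2\le Ly^{-1}$, and thus $\rho\ge Ny(y+L)^{-1}$. As $N\ge2\kappa_j$,
$$\frac d{dt}\ell(y(t))=2\TrD\bigl(p\,y(y+L)^{-1}\bigr)-1\le\frac2N\TrD(p\rho)-1<0 .$$
So $\Omega$ is strictly larger for small $t>0$, which is impossible. This proves \eqref{eq:mass}.

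\paragraph{Variation of the covariance and the mean.}
Keep $y$ fixed, and put
$$\gamma_j=s_j\frac{\partial\Theta_j}{\partial s_j}=\TrD\frac{a_j^2}{(1+\kappa_ja_j^2)^2}\le\frac1{4K}.$$
We choose a path $s(t)$, for small $t\ge0$, and a family $(H_\beta)$ in $\cH$.
\begin{itemize}
\item If $s_0>0$, let $s_0(t)=s_0-t$, and take $H_\beta=aF'_\beta$.
\item If $s_0=0$, let $s_j(t)=s_je^{-t/\gamma_j}$ for each $j$ with $s_j>0$. Take the family $\gamma_j^{-1/2}aF_\alpha$, with $\alpha\in j$, for these $j$.
\end{itemize}
The other coordinates of $s$ stay fixed. In both cases $s_0+\max_j\Theta_j$ has right derivative $-1$ at $t=0$. In the second case this holds because $\Theta_j>0$ exactly when $s_j>0$.

Let $\partial_\beta$ be the derivative with respect to $B$ in the direction $y^{1/2}H_\beta y^{1/2}$, and put
$$\cP=-\frac d{dt}\Big|_{t=0+}-\frac12\sum_\beta\partial_\beta^2 .$$
At the maximum, $\cP\Omega\ge0$. The first two terms of $\Omega$ are Gaussian averages, and $\cP$ annihilates them by Gaussian integration by parts. So $\cP\Psi\le0$, that is,
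\begin{equation}\label{eq:contra}
\cP\bigl(\Tr\phi(\bX)+\Pi(\rho)\bigr)\le-430D .
\end{equation}

We now bound the left side from below. For $z\in\cD$ with $\Im z>0$ let $\Phi(z)=\Tr\log(\bX-z)$, with the principal logarithm. This function is holomorphic in $z$ and smooth in $B$ and $t$. We have $\partial_\beta\Phi=\Tr(H_\beta M)$ and $\partial_\beta^2\Phi=-\Tr(H_\beta\Delta_{H_\beta})$. The first identity in (F2) gives $\frac d{dt}\Phi=\frac12\sum_\beta\Tr(H_\beta MH_\beta M)$. Therefore
$$\cP\Phi(z)=I(z).$$

Let $\|z-i\|\le\frac12$. The resolvent identity $R(i)=(1+R(i)(i-z))R(z)$ yields
$$\Im R(z)\ge\tfrac12R(z)^*R(z)\ge\tfrac29R(i)^*R(i)=\tfrac29\Im R(i).$$
By \eqref{eq:mass}, $Y_j\ge\frac29(1+\kappa_ja_j^2)$, and at $z=i$ the factor $\frac29$ can be omitted. Also
$$\Bigl\|\sum_\alpha h_\alpha aF_\alpha\Bigr\|_Y^2=\sum_j\TrD\bigl(Y_j^{-1}a_jY_j^{-1}a_j\bigr)\sum_{\alpha\in j}|h_\alpha|^2 ,$$
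and the trace in the $j$-th term is at most $\frac{81}4\gamma_j$. So $\omega(z)^2\le\frac{81}{16K}$ if $s_0>0$, and $\omega(z)^2\le\frac{81}4$ if $s_0=0$. In both cases $\omega(i)\le1$, and Lemma~\ref{lem:trace} gives
\begin{equation}\label{eq:PPhi}
|\cP\Phi(z)|\le40D\qquad(\|z-i\|\le\tfrac12).
\end{equation}

With primes denoting derivatives in a scalar $z$, the definition of $\phi$ says that
$$\pi\Tr\phi(\bX)=-\Im\Phi(i)+\Re\Phi'(i)-\Im\Phi''(i).$$
Cauchy's estimates and \eqref{eq:PPhi} give $|\cP\Tr\phi(\bX)|\le\frac{1+2+8}\pi\cdot40D\le141D$.

For the penalty, with $c_k=\chi'(\rho_k/\kappa_k)$ as before, the chain rule gives
$$\cP\,\Pi(\rho)=\TrD(c\,\cP\rho)-\frac12\sum_\beta\Pi''(\rho)[\partial_\beta\rho,\partial_\beta\rho].$$
For fixed $c$ we have $\TrD(c\rho)=-\Im\frac d{d\zeta}\Phi(i+\zeta c)\big|_{\zeta=0}$. Since $\|c\|\le3$, Cauchy's estimate on $|\zeta|\le\frac16$ gives $|\TrD(c\,\cP\rho)|\le240D$.

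It remains to bound the Hessian. Work in an eigenbasis of each $\rho_j$, with eigenvalues $\rho_{j,k}$. The divided difference formula for the second derivative of a trace function and \eqref{eq:divided} show that, for $b\in\cD$,
$$0\le\Pi''(\rho)[\Im b,\Im b]\le15\sum_{j,k,l}\frac{|(b_j)_{kl}|^2}{\max(\rho_{j,k},\rho_{j,l})}\le15\,|\rho^{-1/2}b|_2^2 .$$
Now $\partial_\beta\rho=-\Im\cE(\Delta_{H_\beta})$. The linear map $h\mapsto\sum_\beta h_\beta\rho^{-1/2}\cE(\Delta_{H_\beta})$ has rank at most $D$, and norm at most $\frac52$ by \eqref{eq:s3}. So the Hessian term is at most $\frac12\cdot15\cdot\frac{25}4D\le47D$ in absolute value.

The left side of \eqref{eq:contra} is thus at least $-(141+240+47)D=-428D$. This contradiction proves Proposition~\ref{prop:normal}, and with it Theorems~\ref{thm:repeat} and~\ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
It is enough to find, for each $m$, an example with $\cB\cong M_m$ in which the expected number of eigenvalues in $(-\infty,0]$ falls short of the prediction by $cKm^2$. These deficits add up in a direct sum of independent examples.

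Let $G$ be an $m\times m$ GUE matrix with eigenvalues $\lambda_k$. The compression of $I_m\otimes G$ to the symmetric tensors in $\CC^m\otimes\CC^m$ is the restriction of $\frac12(G\otimes I+I\otimes G)$. Its eigenvalues are $(\lambda_k+\lambda_l)/2$ for $k\le l$, and its expected square is $\frac{m+1}2I$. The expected number of these eigenvalues above
$$x_m=\sqrt{2(m+1)}+\sqrt m/10$$
is at least $c_1m^2$, with an absolute constant $c_1>0$. Indeed, it is positive for each $m$. For large $m$ we have $x_m\le1.6\sqrt m$, and by Wigner's theorem a fixed fraction of the $\lambda_k$ exceed this value.

Fix $C_1\ge2$ such that a GUE matrix of any size $N$ has norm at most $C_1\sqrt N$ with probability at least $\frac12$. Put $q=\lfloor(K-1)/(20C_1)^2\rfloor$. If $q\ge1$, take independent GUE matrices $G_0$ of size $mq$ and $G_1,\dots,G_q$ of size $m$, and let
$$W=I_m\otimes\bigl(G_0+\sqrt{K-1}\,(G_1\oplus\dots\oplus G_q)\bigr),\qquad x=\sqrt{K-1}\,x_m-C_1\sqrt{mq}.$$
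Then \eqref{eq:compare} holds with the covariance mapping $\eta_0$ of $I_m\otimes G_0$, whose values lie in $M_m\otimes I$. Let $P$ be the projection onto the sum of the $q$ spaces of symmetric tensors. By Weyl's inequality and independence, the compression of $W$ to the range of $P$ has on average at least $\frac12c_1qm^2$ eigenvalues above $x$. By (F1), the free model satisfies
$$\|P\bW P\|\le\sqrt{2(K-1)(m+1)}+2\sqrt{mq}\le x .$$
If $q=0$, then $K$ is bounded by an absolute constant. We then take $W=I_m\otimes G$ and $x=x_m$, and let $P$ project onto the symmetric tensors. In both cases $\|P\bW P\|\le x$, while the compression of $W$ has on average at least $2cKm^2$ eigenvalues above $x$, for an absolute $c>0$.

Put $X=\lambda(I-P)-x+W$. Its free model satisfies $P\bX P\le0$, so $n\mu((-\infty,0])\ge\Tr P$ for every $\lambda$. As $\lambda\to\infty$, the lowest $\Tr P$ eigenvalues of $X$ converge to those of the compression of $W-x$, and the others tend to $+\infty$. By Fatou's lemma, for large $\lambda$ the expected number of eigenvalues in $(-\infty,0]$ is at most $\Tr P-cKm^2$. \qed

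\section{Results and Discussion}\label{sec:results}
\subsection{Square and rectangular blocks}
In \cite{ROBS} the blocks have entries with covariance
$$\Ex\bigl[a^{(i,j)}_{rp}a^{(k,l)}_{qs}\bigr]=\frac1n\,\delta_{rs}\delta_{pq}\,\sigma(i,j;k,l).$$
The $(i,j)$ block of $\eta(Z)$ is then $\frac1n\sum_{k,l}\sigma(i,k;l,j)\Tr(Z^{(k,l)})$ times the identity. For $d\times d$ square blocks of size $N$ we may take $\cB=M_d\otimes I_N$ and $K=1$. Equation \eqref{eq:dyson} reduces to the $d\times d$ equation of \cite{ROBS}, so $\mu$ is the limit law found there. The mean eigenvalue distribution $\bar\mu_N$ therefore satisfies
$$\sup_x\bigl|\bar\mu_N((-\infty,x])-\mu((-\infty,x])\bigr|\le\frac{4000\,d}N$$
for every $\sigma$ and every $N$. For rectangular blocks, with the weights $\alpha_i=N_i/n$, the bound is $4000\,d^2/n$. The power of $N$ is optimal already for $d=1$, since the largest eigenvalue of a GUE matrix lies beyond the support of $\mu$ with probability bounded away from zero \cite{TW}.

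\subsection{Matrices with general correlations}
Let $X$ be any selfadjoint Gaussian matrix such that
$$v\Tr Z^2\le\operatorname{Var}\Tr(ZX)\le Kv\Tr Z^2\qquad\text{for all }Z=Z^*\in M_n,$$
with some $v>0$. Then \eqref{eq:compare} holds with $\eta_0(Z)=v\Tr(Z)I$ and $\cB=\CC I$, so $\err(X)\le4000K$. Here $\eta$ may have rank $n^2$, and the correlations need not decay or follow any pattern. Neither the mean nor the solution of \eqref{eq:dyson} has to be bounded.

\subsection{Band matrices}
Let $X$ have any mean and independent Gaussian entries on and above the diagonal, circular off the diagonal, with variances $v_{kl}$. Suppose that the indices split into $d$ classes such that $\max v_{kl}\le K\min v_{kl}$ on each product of two classes. Zero blocks are allowed. The profile formed by the minima has a covariance mapping with values in a commutative algebra of dimension $d$. Hence
$$\err(X)\le4000\,Kd .$$
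For classes of size $N$ the Kolmogorov distance is at most $4000K/N$, whatever the number of blocks and the graph that they form. For example, let $v_{kl}=h(|k-l|/w)$, where $\log h$ is Lipschitz and the band width $w\le n$ is an integer. Then the distance is at most $C_h/w$, uniformly in $n$ and in the mean.

\subsection{General remarks on the scope}
Like the theorems of \cite{ROBS}, ours concern the mean eigenvalue distribution. The count for a single realization has unbounded fluctuations already for the GUE.

Two questions remain open here. First, the reference covariance is of complex type, as in \cite{ROBS}. A GOE matrix does not satisfy \eqref{eq:compare} with an algebra of bounded dimension, and we prove nothing useful for it. Second, the examples of Theorem~\ref{thm:sharp} have a nonzero mean. For centered matrices with $K=1$ we do not determine the best dependence on the number of blocks.

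\section{Conclusion}\label{sec:conclusion}
The quadratic matrix equation counts the eigenvalues of a Gaussian block matrix correctly on average, up to an error that does not grow with the size of the blocks, and it continues to do so for correlated entries and any mean. For a covariance within a factor $K$ of a block covariance over the algebra $\cB$, the worst error is of exact order $K\dim\cB$.

\begin{thebibliography}{99}
\bibitem{AEK} O. Ajanki, L. Erd\H{o}s and T. Kr\"uger, Stability of the matrix Dyson equation and random matrices with correlations, \emph{Probab. Theory Related Fields} 173 (2019).
\bibitem{BBvH} A. Bandeira, M. Boedihardjo and R. van Handel, Matrix concentration inequalities and free probability, \emph{Invent. Math.} 234 (2023).
\bibitem{BM} M. Banna and T. Mai, H\"older continuity of cumulative distribution functions for noncommutative polynomials under finite free Fisher information, arXiv:1809.11153.
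\bibitem{CIL} M. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).
\bibitem{EHR} L. Erd\H{o}s, J. Henheik and V. Riabov, Cusp universality for correlated random matrices, arXiv:2410.06813.
\bibitem{GR} P. Ghosal and G. Remy, Quantum unique ergodicity and the critical crossover for 1-d Gaussian band matrices, arXiv:2611.15085.
\bibitem{GT1} F. G\"otze and A. Tikhomirov, The rate of convergence for spectra of GUE and LUE matrix ensembles, \emph{Cent. Eur. J. Math.} 3 (2005).
\bibitem{GT2} F. G\"otze and A. Tikhomirov, Optimal bounds for convergence of expected spectral distributions to the semi-circular law, \emph{Probab. Theory Related Fields} 165 (2016).
\bibitem{GHW} A. Guionnet, J. Huang and X. Wang, Bulk universality for polynomials of Wigner matrices, arXiv:2612.10014.
\bibitem{Gur} L. Gurvits, Classical complexity and quantum entanglement, \emph{J. Comput. System Sci.} 69 (2004).
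\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group, \emph{Ann. of Math.} 162 (2005).
\bibitem{HRS} J. W. Helton, R. Rashidi Far and R. Speicher, Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints, \emph{Int. Math. Res. Not.} (2007).
\bibitem{KN} T. Kr\"uger and Y. Nemish, Mesoscopic spectral CLT for block correlated random matrices, arXiv:2303.17020.
\bibitem{ROBS} R. Rashidi Far, T. Oraby, W. Bryc and R. Speicher, Spectra of large block matrices, arXiv:cs/0610045.
\bibitem{Shl} D. Shlyakhtenko, Random Gaussian band matrices and freeness with amalgamation, \emph{Int. Math. Res. Not.} (1996).
\bibitem{vSW} P. von Soosten and S. Warzel, Random characteristics for Wigner matrices, \emph{Electron. Commun. Probab.} 24 (2019).
\bibitem{TW} C. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, \emph{Comm. Math. Phys.} 159 (1994).
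\bibitem{Voi} D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory V, \emph{Invent. Math.} 132 (1998).
\end{thebibliography}
\end{document}
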